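\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\RS}{\hat{\mathbb C}}

\begin{document}

\title[Expansive algebraic correspondences]
{A short proof of pure infiniteness for $C^*$-algebras of
expansive algebraic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a closed subset of the Riemann sphere, invariant under the
algebraic correspondence $p(z,w)=0$. Kajiwara and Watatani proved that
the $C^*$-algebra $\cO_p(J)$ is simple and purely infinite if $J$ has
no isolated points and $p$ is free and expansive on $J$. We give a
short proof from the defining relations, in which branched points need
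no separate treatment. It shows that freeness can be dropped, and that
$J$ need only have two points.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KW1}, Kajiwara and Watatani attached a Cuntz--Pimsner algebra
to the Julia set of a rational function of degree at least two, and
proved that it is simple and purely infinite. In \cite{KW2} they
extended the construction to an algebraic correspondence $p(z,w)=0$
and a closed invariant set $J\subset\RS$. Their main theorem
\cite[Theorem 4.11]{KW2} says that $\cO_p(J)$ is simple and purely
infinite if $J$ has no isolated points and $p$ is free and expansive
on $J$. The proof realizes tensor powers of the bimodule on path
spaces, discards the finitely many orbits that meet branched or
generalized periodic points, and builds a cut-off function from local
branches of the iterated correspondence. Norms are controlled by
embedding pieces of the gauge-fixed algebra into the operators on a
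tensor power \cite{Pi,FMR}.

There are also general criteria. Simplicity, even without freeness,
can be deduced from theorems of Schweizer \cite{Sc}, Muhly--Tomforde
\cite{MT} or Mukohara--Suzuki \cite{MS}. Pure infiniteness criteria
were given by Katsura \cite{Ka3} for topological graphs, where one
projection is a local homeomorphism, and by
Bardadyn--Kwa\'sniewski--Lebedev \cite{BKL} for transfer operators of
single-valued maps.

In this paper we prove directly that $\cO_p(J)$ is simple and purely
infinite whenever $p$ is expansive on $J$ and $J$ has at least two
points. Two observations make the proof short. First, every non-zero
element of a tensor power of the bimodule has a right multiple which
is an isometry. So it is always enough to find a \emph{non-zero}
element with the property we want, and we never have to find one that
nearly attains a norm. Second, let $S$ be the generator given by the
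constant function $1$, and let $f,g\in C(J)$ be positive with $fg=0$.
Then compression by $fS^jg$ annihilates the whole $j$-th tensor power,
simply because $C(J)$ is commutative. This one-line computation
replaces the study of branches and periodic points.

The general plan, to average over the circle and then compress by an
isometry, is due to Cuntz \cite{Cu}. The normalization in
Lemma~\ref{lem:isometry} is the one used in \cite[Lemma 4.4]{KW2}.
Compressing in two stages, the second time by a ``nonreturning''
element, is Katsura's method \cite[Section 5]{Ka1}. It was extended to
topological quivers in \cite[Section 6]{MT} and put in abstract form
by Ery\"uzl\"u Paulovicks and Tomforde \cite{ET}. These arguments are
the closest to ours. They obtain nonreturning elements from
neighbourhoods of nonreturning paths, and they rely on a norm
computation in the gauge-fixed algebra; we need neither step. None of
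the results above is used below. We quote only the basic facts on
Cuntz--Pimsner algebras listed in Section~\ref{sec:algebras}.

\section{Algebraic correspondences}

We work in the setting of \cite{KW2}. Thus $p(z,w)$ is a non-constant
reduced polynomial, none of whose irreducible factors depends on one
variable only. Let $m$ be its degree in $z$. Homogenizing $p$ in each
variable separately, we obtain a compact zero set
$\cC_p\subset\RS\times\RS$. By the assumption on the factors, $\cC_p$
contains no horizontal or vertical line. Hence for each $w\in\RS$ the
equation $p(z,w)=0$ has $m$ roots $z\in\RS$, counted with their
multiplicities $e(z,w)\ge1$, and the unordered $m$-tuple of roots
depends continuously on $w$. Likewise each $z\in\RS$ has at least one
$w$ with $(z,w)\in\cC_p$.

Throughout, $J\subset\RS$ is a non-empty closed set which is
\emph{$p$-invariant}: if $(z,w)\in\cC_p$, then $z\in J$ exactly when
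$w\in J$. Put $\cC_p(J)=\cC_p\cap(J\times J)$. A \emph{path of length
$k$} from $z_0$ to $z_k$ is a sequence $(z_0,\dots,z_k)$ with
$(z_{i-1},z_i)\in\cC_p(J)$ for $1\le i\le k$. For $U\subset J$, let
$U^{(k)}$ be the set of end points of the paths of length $k$ that
start in $U$. Since $J^{(1)}=J$, if $U^{(k)}=J$ then $U^{(l)}=J$ for
all $l\ge k$.

\section{Associated $C^*$-algebras}\label{sec:algebras}

Put $A=C(J)$ and $X=C(\cC_p(J))$. The formulas
\begin{gather*}
(\phi(a)\xi b)(z,w)=a(z)\xi(z,w)b(w),\\
(\xi|\eta)_A(w)=\sum_{z:\,(z,w)\in\cC_p}
e(z,w)\overline{\xi(z,w)}\eta(z,w)
\end{gather*}
make $X$ a Hilbert bimodule over $A$. Indeed, the inner product is
continuous because the roots are, and its norm is equivalent to the
supremum norm. The left action $\phi$ is unital, and it is injective
because a path starts at every point of $J$.

\begin{defn}[\cite{KW2}]
The algebra $\cO=\cO_p(J)$ is the Cuntz--Pimsner algebra of $X$. It is
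the universal $C^*$-algebra generated by $A$ and elements $S_\xi$,
linear in $\xi\in X$, subject to
\[
aS_\xi b=S_{\phi(a)\xi b},\qquad S_\xi^*S_\eta=(\xi|\eta)_A,\qquad
a=i_K(\phi(a))\ \text{ if }\phi(a)\in K(X).
\]
Here $K(X)$ is the algebra of compact operators on $X$, and
$i_K:K(X)\to\cO$ is the $*$-homomorphism sending the rank one operator
$\theta_{\xi,\eta}$ to $S_\xi S_\eta^*$.
\end{defn}

We use the following basic facts \cite{Pi,Ka2}. The algebra $A$ embeds
unitally in $\cO$, so $\xi\mapsto S_\xi$ is injective. We have
$i_K(T)S_\xi=S_{T\xi}$ for $T\in K(X)$. The circle acts on $\cO$,
fixing $A$ and multiplying each $S_\xi$ by a scalar, and averaging
this gauge action gives a faithful positive contraction $E:\cO\to\cO$.

Let $X_0=A$, and for $k\ge1$ let $X_k\subset\cO$ be the closed linear
span of the products $S_{\xi_1}\cdots S_{\xi_k}$. The relations give
\begin{equation}\label{eq:grading}
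X_kX_l\subset X_{k+l},\qquad X_k^*X_{k+l}\subset X_l\qquad(k,l\ge0).
\end{equation}
We call $xy^*$, with $x\in X_k$ and $y\in X_l$, a \emph{monomial of
type $(k,l)$}. By \eqref{eq:grading} the monomials span a dense
$*$-subalgebra of $\cO$. The map $E$ fixes those with $k=l$ and
annihilates the others.

Let $S=S_1\in X_1$ be the generator given by the constant function
$1$. For $a\in A$, the element $S^*aS\in A$ is the function
$w\mapsto\sum_z e(z,w)a(z)$. By iteration, if $a\ge0$, then
\begin{equation}\label{eq:support}
\{w\in J \mid (S^{*k}aS^k)(w)>0\}=\{z\in J \mid a(z)>0\}^{(k)}.
\end{equation}
From now on, the branch indices enter only through \eqref{eq:support}.

The next lemma is a general fact about Cuntz--Pimsner algebras with
injective left action. It is our qualitative substitute for the
embedding in \cite[Proposition 4.6]{FMR}.

\begin{lemma}\label{lem:annihilator}
If $d\in\cO$ and $dX_N=0$ for some $N\ge1$, then $d=0$.
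\end{lemma}

\begin{proof}
It is enough to treat $N=1$, since we can then apply that case to $dx$
for $x\in X_{N-1}$ and use induction. Replacing $d$ by $d^*d$, we may
assume $d=d^*$. Let $K=i_K(K(X))$. Then $dK=Kd=0$. Since
$AK\subset K$, the sum $A+K$ is a $C^*$-algebra, and in particular it
is closed.

Let $(h_\lambda)$ be an approximate unit of $K$ and put
$q_\lambda=1-h_\lambda$, so that $q_\lambda dq_\lambda=d$. We have
$q_\lambda x\to0$ for $x\in X_1$, because $xx^*\in K$, and hence for
$x\in X_k$ with any $k\ge1$. So if $c$ is a monomial, either
$q_\lambda cq_\lambda\to0$, or $c\in A$ and
$q_\lambda cq_\lambda\in A+K$. Approximating $d$ by sums of monomials,
we conclude that $d\in A+K$.

Write $d=a+i_K(T)$. Then $0=dS_\xi=S_{(\phi(a)+T)\xi}$ for all
$\xi\in X$. Thus $\phi(a)=-T$ is compact, and the last defining
relation gives $a=-i_K(T)$, that is, $d=0$.
\end{proof}

\section{Simplicity and pure infiniteness}

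\begin{defn}[\cite{KW2}]
We call $p$ \emph{expansive} on $J$ if each non-empty relatively open
set $U\subset J$ satisfies $U^{(k)}=J$ for some $k\ge1$. We call $p$
\emph{free} on $J$ if, for each $N$, only finitely many $w\in J$ are
the end point of two paths with the same starting point and different
lengths at most $N$.
\end{defn}

Freeness is recalled only for comparison and will not be used.

\begin{lemma}\label{lem:isometry}
Suppose that $p$ is expansive on $J$. For each non-zero $x\in X_k$
there are $l\ge1$ and $y\in X_l$ such that $xy$ is an isometry.
\end{lemma}

\begin{proof}
The function $x^*x\in A$ is positive and non-zero. By
\eqref{eq:support} and expansiveness, $h=S^{*l}x^*xS^l$ is strictly
positive on $J$ for some $l$. Take $y=S^lh^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:nonreturning}
Suppose that $p$ is expansive on $J$ and that $J$ has at least two
points. For each $N\ge1$ there is an isometry $v\in\cO$ with
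$v^*X_jv=0$ for $j=1,\dots,N$.
\end{lemma}

\begin{proof}
Fix $j\ge1$. Let $U$ be the complement of one point of $J$. Then
$U^{(jk)}=J$ for some $k$, so there is a path of length $jk$ from $U$
to the omitted point. Cut it into $k$ paths of length $j$. At least
one of them goes from a point $z$ to a point $w\ne z$.

Choose positive $f,g\in A$ with $f(z)=g(w)=1$ and $fg=0$, and put
\[
x=fS^jg\in X_j .
\]
By \eqref{eq:support}, $x^*x=g(S^{*j}f^2S^j)g$ does not vanish at $w$,
so $x\ne0$. For any $y\in X_j$ the element $S^{*j}fy$ lies in $A$, so
it commutes with $f$. Therefore
\[
x^*yx=g\,(S^{*j}fy)\,fS^jg=gf\,(S^{*j}fy)\,S^jg=0 .
\]
By Lemma~\ref{lem:isometry}, a right multiple $v_j$ of $x$ is an
isometry lying in some $X_k$, and it still satisfies $v_j^*X_jv_j=0$.

By \eqref{eq:grading} we have $v_i^*X_jv_i\subset X_j$ for all $i$ and
$j$. Hence $v=v_1v_2\cdots v_N$ has the required property.
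\end{proof}

A non-empty set without isolated points is infinite, so the following
theorem contains \cite[Theorem 4.11]{KW2}.

\begin{thm}\label{thm:main}
Let $p(z,w)$ be a non-constant reduced polynomial with no irreducible
factor depending on one variable only. Let $J\subset\RS$ be a closed
$p$-invariant set with at least two points. If $p$ is expansive on
$J$, then $\cO_p(J)$ is simple and purely infinite.
\end{thm}

\begin{proof}
Let $b\in\cO$ be positive and non-zero. We shall find an isometry $t$
such that $t^*bt$ is invertible. Since $E$ is faithful, we may scale
$b$ so that $\|E(b)\|=3$. Choose a self-adjoint finite sum of
monomials $c$ with $\|b-c\|<1$, and choose $N\ge1$ so that their types
$(k,l)$ all satisfy $k,l\le N$. Put $c_0=E(c)$. As $E(b)\ge0$ and
$\|E(b)-c_0\|<1$, the positive part
\[
d=(c_0-2)_+
\]
is non-zero.

By \eqref{eq:grading}, $c_0X_N\subset X_N$. Since $d$ is a limit of
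polynomials in $c_0$, also $dX_N\subset X_N$.
Lemma~\ref{lem:annihilator} gives $x\in X_N$ with $dx\ne0$, and then
Lemma~\ref{lem:isometry} gives an isometry $u=dxy\in X_M$ with
$M\ge N$. We have
\[
u^*c_0u-2=(xy)^*d(c_0-2)d(xy)=(xy)^*d^3(xy)\ge0 .
\]

If $l<k\le N$, then
$u^*X_kX_l^*u\subset X_M^*X_{M+k-l}\subset X_{k-l}$ by
\eqref{eq:grading}. Taking adjoints for the types with $k<l$, we get
\[
u^*(c-c_0)u\in\sum_{j=1}^N(X_j+X_j^*).
\]
Let $v$ be the isometry of Lemma~\ref{lem:nonreturning} and put
$t=uv$. Then $t^*(c-c_0)t=0$, and so
\[
t^*bt\ \ge\ t^*ct-1\ =\ v^*(u^*c_0u)v-1\ \ge\ 1 .
\]

Thus $r=t(t^*bt)^{-1/2}$ satisfies $r^*br=1$, which proves that $\cO$
is simple. Moreover $b^{1/2}r$ is an isometry whose range projection
lies in $\overline{b\cO b}$. So every non-zero hereditary subalgebra
contains a projection equivalent to $1$. Finally, $1$ is infinite: the
isometry $v$ is not unitary, because $v^*Sv=0$ while $S^*S=m\ne0$.
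Hence $\cO$ is purely infinite.
\end{proof}

\begin{remark}
Two points are necessary. For $p(z,w)=w-z^2$ and $J=\{0\}$, the
polynomial is trivially expansive on $J$, but $X\cong\mathbb C$ and
$\cO_p(J)\cong C(\mathbb T)$.
\end{remark}

\begin{example}
Let $p(z,w)=(w-z^k)(w^k-z)$ with $k\ge2$, and let $J=\mathbb T$. As
noted in \cite{KW2}, $p$ is not free on $\mathbb T$, since every point
lies on a closed path $(z,z^k,z)$. But $U^{(l)}$ contains the image of
$U$ under $z\mapsto z^{k^l}$, so $p$ is expansive on $\mathbb T$.
Therefore $\cO_p(\mathbb T)$ is simple and purely infinite.
\end{example}

\begin{example}
Let $p(z,w)=(w-z^{m_1})\cdots(w-z^{m_r})$, where the $m_i$ are
distinct positive integers and at least one is greater than $1$. For
the same reason $p$ is expansive on $\mathbb T$, and
$\cO_p(\mathbb T)$ is simple and purely infinite. In \cite{KW2} this
was obtained for relatively prime exponents.
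\end{example}

\end{document}
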